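# Bounded Regret in the Multi-Secretary Problem by Guessing Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-secretary problem, a decision maker inspects $n$ independent values from a known distribution and selects at most $k$ of them as they arrive. Arlotto and Gurvich (2019) proved that, when the support is finite, their Budget-Ratio policy has regret bounded uniformly in $n$ and $k$, while non-adaptive policies lose order $\sqrt n$. We give a short proof of both statements. For the first, we view the policy as guessing each candidate's rank among those who remain. The guesses do not involve the budget, and they reproduce the offline sort until the first wrong guess. For the second, we show that a non-adaptive policy that collects most of the best candidates must make a number of offers whose variance is of order $n$. The main tools are the inequalities of Hoeffding and Hölder.

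*Key words:* multi-secretary problem, regret, adaptive online policy, sequential assignment.

## 1. Introduction

In the selection problem of Cayley (1875) and Moser (1956), a decision maker sees the abilities of $n$ candidates one at a time and tries to hire one with high expected ability. We study the version in which:

- abilities are independent draws from a known distribution with finite support;
- there are $k$ positions, and each candidate is selected or rejected on arrival; and
- performance is measured by the *regret*, the expected shortfall relative to the $k$ best candidates.

Arlotto and Gurvich (2019) proved that an adaptive policy keeps the regret bounded and that, for a wide range of budgets, every non-adaptive policy has regret of order at least $\sqrt n$. Their upper bound comes from a drift analysis of the ratio of remaining budget to remaining time. Their lower bound uses a deterministic relaxation, an index policy, a perturbation analysis of a linear program, and Stein's method. We prove both bounds without these tools.

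The closest work, and the simplest earlier proof of the upper bound that we know, is the *compensated coupling* of Vera and Banerjee (2021). There the offline decision maker is made to follow the online policy and is paid for each disagreement. The payments telescope through the offline Bellman equation, and the chance of disagreement is estimated for each action and residual budget. This method also underlies the analyses of Bray (2024) and Besbes, Kanoria and Kumar (2024). For the non-adaptive lower bound we know only the original proof.

Our upper bound keeps the binomial tail estimate of Vera and Banerjee but needs no value function, compensation, or telescoping sum. The Budget-Ratio policies for all budgets turn out to be a single rule for seating the candidates in a row. Everyone who arrives before the first wrong guess sits where the offline sort would seat him, so it is enough to count the others. Assigning an arrival by rank among the vacant positions is an idea of Derman, Lieberman and Ross (1972). That losses can be confined to the end of the horizon is a theme of Arlotto and Gurvich and of Banerjee and Freund (2024).

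Our lower bound estimates one variance from above and from below. It applies directly to every non-adaptive policy, so there is no need to determine what a good one looks like.

**Notation.** We write $[j]=\{1,\dots,j\}$ and $(x)_+=\max\{x,0\}$. The "$r$th largest" entry of a list is counted with multiplicity.

## 2. The multi-secretary problem

The abilities $X_1,\dots,X_n$ are independent, with $\mathbb P(X_t=a_j)=f_j>0$, where $a_1>\dots>a_m>0$ and $f_1+\dots+f_m=1$. We set $a_{m+1}=0$ and
$$
\epsilon=\tfrac12\min_{j\in[m]}f_j,\qquad \Delta=\min_{j\in[m]}(a_j-a_{j+1}).
$$

Fix a budget $0\le k\le n$. An *online policy* $\pi$ chooses $\sigma_t\in\{0,1\}$ using $X_1,\dots,X_t$ and, possibly, independent randomization. The residual budget $K_t=k-\sigma_1-\dots-\sigma_t$ must stay non-negative. If $X_{(1)}\ge\dots\ge X_{(n)}$ are the sorted abilities, then the realized loss of $\pi$ is
$$
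\Lambda=\sum_{i\in[k]}X_{(i)}-\sum_{t\in[n]}X_t\sigma_t\ \ge 0 .
$$
The two sums have expectations $V^*_{\rm off}(n,k)$ and $V^\pi_{\rm on}(n,k)$, and $\mathbb E[\Lambda]$ is the regret of $\pi$.

A *non-adaptive* policy fixes probabilities $p_{j,t}$ in advance. It draws indicators $B_t$, which we call *offers*, such that the pairs $(X_t,B_t)$ are independent and $\mathbb P(B_t=1\mid X_t=a_j)=p_{j,t}$. It selects candidate $t$ exactly when $B_t=1$ and $K_{t-1}>0$.

We write $V^*_{\rm on}(n,k)$ and $V^*_{\rm na}(n,k)$ for the suprema of $V^\pi_{\rm on}(n,k)$ over online and non-adaptive policies, respectively.

**Theorem 1 (Arlotto and Gurvich).**

(i) *For all $0\le k\le n$, the Budget-Ratio policy* br *satisfies*
$$
V^*_{\rm off}(n,k)-V^*_{\rm on}(n,k)\le V^*_{\rm off}(n,k)-V^{\rm br}_{\rm on}(n,k)\le \frac{a_1}{2\epsilon^4}.
$$

(ii) *There is a constant $M\equiv M(\epsilon,\Delta)>0$ such that, whenever $(f_1+\epsilon)n\le k\le(1-f_m-\epsilon)n$,*
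$$
M\sqrt n\le V^*_{\rm off}(n,k)-V^*_{\rm na}(n,k).
$$

Section 3 records two deterministic facts, one for each part. Part (i) is proved in Section 4 and part (ii) in Section 5, with two short lemmas in Appendix A. Appendix B, which Theorem 1 does not need, improves the constant in (i) to order $1/\epsilon$.

## 3. The offline sort

A *guess* for candidate $t$ is an integer $r_t\in[n-t+1]$. The guess is *right* if $X_t$ equals the $r_t$th largest of $X_t,\dots,X_n$. Because of ties, many different guesses can be right. Let $L=n-t+1$ if the first wrong guess occurs at time $t$, and let $L=0$ if all guesses are right.

**Proposition 1 (Sorting by guesses).** *The rule that selects candidate $t$ if and only if $r_t\le K_{t-1}$ has loss $\Lambda\le a_1L$.*

*Proof.* Put $n$ seats in a row, and send candidate $t$ to the $r_t$th vacant seat from the left. By induction, $K_{t-1}$ is the number of vacancies that he finds among the first $k$ seats, and he is selected exactly when he takes one of them. So the rule selects the occupants of the first $k$ seats.

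Now label seat $i$ with $X_{(i)}$. If everyone before candidate $t$ sits on a label equal to his own ability, then the vacant labels are $X_t,\dots,X_n$ in decreasing order. A right guess then puts candidate $t$ on such a label too. Hence everyone before the first wrong guess matches his label. At most $L$ seats are mismatched, and each costs at most $a_1$. ∎

For the lower bound we keep track of only two kinds of waste. Let $Z$ be the number of candidates with ability $a_1$. Let $G$ be the number of them who are not selected, and let $H=K_n$ be the number of unfilled positions.

**Proposition 2 (The cost of waste).** *If $m\ge2$, every policy has $\Lambda\ge\Delta\,\{G+H-(Z-k)_+\}$.*

*Proof.* The offline sort selects as many candidates with ability at least $a_j$ as the budget allows, say $D_j\ge0$ more than the policy does. Since $X_t=\sum_j(a_j-a_{j+1})\mathbb 1(X_t\ge a_j)$, we have
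$$
\Lambda=\sum_{j\in[m]}(a_j-a_{j+1})D_j\ge\Delta(D_1+D_m).
$$
Here $D_1=\min\{k,Z\}-(Z-G)=G-(Z-k)_+$ and $D_m=H$. ∎

## 4. The Budget-Ratio policy

The thresholds of Arlotto and Gurvich are
$$
T_1=0,\qquad T_j=f_1+\dots+f_{j-1}+\tfrac12f_j\quad\text{for }2\le j\le m .
$$
When $X_t=a_j$ and $\ell=n-t+1$ candidates remain, their policy selects candidate $t$ if and only if $K_{t-1}>0$ and $K_{t-1}/\ell\ge T_j$. This is the rule of Proposition 1 with the guess
$$
r_t=\max\{1,\lceil T_j\ell\rceil\}.
$$

We use the inequality of Hoeffding (1963) in the following form. If $N$ is binomial with at most $\ell$ trials and success probability $p$, then
$$
\mathbb P\big(N\ge(p+\delta)\ell\big)\le e^{-2\delta^2\ell}\qquad\text{for all }\delta>0. \tag{1}
$$

*Proof of Theorem 1(i).* Condition on $X_t=a_j$. If $j=1$, the guess is right. If $j\ge2$, a wrong guess requires one of two events:

- at least $r_t\ge T_j\ell$ later abilities are above $a_j$; or
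- at least $\ell-r_t+1\ge(1-T_j)\ell$ later abilities are below $a_j$.

Each later ability is above $a_j$ with probability $T_j-f_j/2$ and below it with probability $1-T_j-f_j/2$. By (1), the guess is wrong with probability at most $2e^{-2\epsilon^2\ell}$. This also bounds $\mathbb P(L=\ell)$, so Proposition 1 gives
$$
\mathbb E[\Lambda]\le a_1\mathbb E[L]\le 2a_1\sum_{\ell\ge1}\ell e^{-2\epsilon^2\ell}
=\frac{a_1}{2\sinh^2(\epsilon^2)}\le\frac{a_1}{2\epsilon^4}.
$$
The first inequality in (i) holds because br is an online policy. ∎

## 5. The square-root lower bound for non-adaptive policies

Let $S=B_1+\dots+B_n$ be the number of offers. Too few offers leave positions unfilled, and too many shut out late candidates with ability $a_1$. A policy with little waste must therefore keep $S$ close to $k$. The first lemma says that this forces the variance of $S$ to be small. The second serves only to cover small $n$.

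**Lemma 1.** *If $S$ is a sum of $n\ge2$ independent Bernoulli variables, then $\operatorname{Var}[S]\le\sqrt{2n}\;\mathbb E|S-k|$ for every $k$.*

**Lemma 2.** *If $m\ge3$ and $0<k<n$, every online policy has $\mathbb E[\Lambda]\ge\Delta(2\epsilon)^n$.*

*Proof of Theorem 1(ii).* The case $n=0$ is trivial. Otherwise the hypothesis gives $0<k<n$ and $f_1+f_m<1$, so $n\ge2$ and $m\ge3$. Fix a non-adaptive policy and set
$$
d=\mathbb E[G+H],\qquad q_t=\mathbb E[B_t],\qquad u_t=\mathbb P(K_{t-1}>0).
$$
Since $K_{t-1}$ is independent of $(X_t,B_t)$,
$$
\mathbb E[G]=f_1\sum_{t\in[n]}(1-u_tp_{1,t})
\qquad\text{and}\qquad
\sum_{t\in[n]}u_tq_t=\mathbb E\Big[\sum_{t\in[n]}\sigma_t\Big]\le k. \tag{2}
$$

We first bound the variance of $S$ from above. We have $(k-S)_+=H$. Also, $(S-k)_+$ is at most the number of periods that begin with no budget, whose mean is $\sum_t(1-u_t)\le\mathbb E[G]/f_1$ by (2). Thus $\mathbb E|S-k|\le d/f_1$, and Lemma 1 gives
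$$
\operatorname{Var}[S]\le\sqrt{2n}\,d/f_1. \tag{3}
$$

Next we bound it from below. Since $q_t\ge f_1p_{1,t}\ge f_1u_tp_{1,t}$,
$$
q_t(1-q_t)\ge f_1u_tp_{1,t}(1-q_t)\ge f_1u_t(p_{1,t}-q_t).
$$
Summing over $t$ and using (2) gives
$$
\operatorname{Var}[S]\ge f_1(n-k)-d. \tag{4}
$$

Together, (3) and (4) yield $f_1(n-k)\le 3\sqrt n\,d/f_1$. Because $f_1\ge2\epsilon$ and $n-k\ge3\epsilon n$, we conclude that $d\ge4\epsilon^3\sqrt n$.

It remains to convert waste into regret. We have $k\ge\mathbb E[Z]+\epsilon n$, and $(x-c)_+\le x^2/(4c)$ for $c>0$. Hence
$$
\mathbb E[(Z-k)_+]\le\frac{\operatorname{Var}[Z]}{4\epsilon n}\le\frac1{16\epsilon}.
$$
Proposition 2 and Lemma 2 now give
$$
\frac{\mathbb E[\Lambda]}{\sqrt n}\ge\Delta\max\Big\{4\epsilon^3-\frac1{16\epsilon\sqrt n},\ \frac{(2\epsilon)^n}{\sqrt n}\Big\}.
$$
The right side is positive for every $n\ge1$ and has a positive limit. Its infimum over $n$ is the required constant $M(\epsilon,\Delta)$. ∎

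## 6. Concluding remarks

The random variable $L$ does not depend on $k$. The proof of Theorem 1(i) therefore gives the same bound for the expectation of the *largest* loss over all budgets $0\le k\le n$.

It also covers sequential assignment. Suppose the seats carry weights $1\ge w_1\ge\dots\ge w_n\ge0$, and placing ability $x$ in seat $i$ earns $w_ix$. The same seating then earns within $a_1L$ of the offline optimum on every sample path.

## Appendix A. Proofs of the two lemmas

The first proof is the classical fourth-moment argument (see, e.g., Berger 1997). Zhang (2026) uses an observation like the second for atomless distributions.

*Proof of Lemma 1.* Let $Y=S-S'$, where $S'$ is an independent copy of $S$. Then $\mathbb E|Y|\le2\,\mathbb E|S-k|$, and $w=\mathbb E[Y^2]=2\operatorname{Var}[S]\le n/2$. Since $Y$ is a sum of independent centered variables with values in $\{-1,0,1\}$, we have $\mathbb E[Y^4]\le w+3w^2\le2nw$. Hölder's inequality gives
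$$
w^3\le(\mathbb E|Y|)^2\,\mathbb E[Y^4]\le 8nw\,(\mathbb E|S-k|)^2,
$$
so $w/2\le\sqrt{2n}\;\mathbb E|S-k|$. ∎

*Proof of Lemma 2.* Suppose $X_1=a_2$. The policy loses at least $\Delta$ if it selects this candidate and all later abilities equal $a_1$. It also loses at least $\Delta$ if it rejects him and all later abilities equal $a_3$. The later abilities are independent of $(X_1,\sigma_1)$, so these two events have total probability at least $(2\epsilon)^n$. ∎

## Appendix B. The dependence on the minimal mass

Proposition 1 writes off every candidate from the first wrong guess onward. If we instead repair the labels after each wrong guess, in the spirit of compensated coupling, we obtain a constant of order $1/\epsilon$. An example of Kleinberg, reported by Arlotto and Gurvich (2019, Lemma 1), shows that this order cannot be improved.

**Proposition 3 (A sharper constant).** *For all $0\le k\le n$,*
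$$
V^*_{\rm off}(n,k)-V^{\rm br}_{\rm on}(n,k)\le\frac{5(a_1-a_m)}{2\epsilon}.
$$

*Proof.* Let $\widehat X_t$ be the $r_t$th largest of $X_t,\dots,X_n$. After seating candidate $t$, relabel his seat with $X_t$, and relabel the vacant seats with $X_{t+1},\dots,X_n$ in decreasing order. His own label changes from $\widehat X_t$ to $X_t$. If these differ, the list of vacant labels has one entry $X_t$ replaced by $\widehat X_t$ and is sorted again. The vacant labels thus all move in the direction opposite to his, by $|X_t-\widehat X_t|$ in total.

The sum of the first $k$ labels therefore changes by at most $|X_t-\widehat X_t|$. It starts at the offline reward and ends at the online reward, so
$$
\Lambda\le\sum_{t\in[n]}|X_t-\widehat X_t|=\sum_{i\in[m-1]}(a_i-a_{i+1})\sum_{t\in[n]}\mathbb 1(E_{i,t}),
$$
where $E_{i,t}$ is the event that exactly one of $X_t$ and $\widehat X_t$ is at least $a_i$.

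Put $P_i=f_1+\dots+f_i$ and $\ell=n-t+1$, and condition on $X_t=a_j$. If $j=1$, then $E_{i,t}$ is impossible. If $2\le j\le i$, it requires at least $(1-T_j)\ell$ later abilities below $a_i$. If $j>i$, it requires at least $T_j\ell$ later abilities that are at least $a_i$. By (1), its conditional probability is at most $e^{-2(T_j-P_i)^2\ell}$. Summing over $\ell$ gives
$$
\sum_{t\in[n]}\mathbb P(E_{i,t})\le\frac12\sum_{j=2}^m\frac{f_j}{(T_j-P_i)^2}.
$$

In the last sum, a term with $j\in\{i,i+1\}$ equals $4/f_j\le2/\epsilon$. For any other $j$, the interval $[P_{j-1},P_j]$ has midpoint $T_j$ and lies at distance at least $2\epsilon$ from $P_i$. By convexity, the $j$th term is at most the integral of $(x-P_i)^{-2}$ over this interval. These terms therefore total at most $\int_{|x|\ge2\epsilon}x^{-2}\,dx=1/\epsilon$. Hence $\sum_t\mathbb P(E_{i,t})\le5/(2\epsilon)$ for each $i$, and the proposition follows. ∎
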